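\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{shuffle}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\rd}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ru}[1]{\left\lceil #1\right\rceil}

\title{A short proof of the rank bound for signature tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

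\begin{abstract}
The iterated integrals of a path form a sequence of tensors, called its signature. Galuppi and Santarsiero bounded the rank of the $k$-th signature tensor of a piecewise linear path with $m$ segments by a polynomial of degree $k-2$ in $m$. We give a short proof of their theorem, which also lowers the degree to the optimal value $\rd{k/2}$. We then derive their results on skew-symmetric and partially symmetric signature tensors from the shuffle identity alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK\in\{\R,\C\}$ and $V=\KK^d$. The \emph{signature} of a continuous, piecewise smooth path $X:[0,1]\to V$, which goes back to Chen \cite{Che54}, consists of the tensors
\begin{equation}\label{eq:signature}
\sigma^{(k)}(X)=\int_{0\le t_1\le\dots\le t_k\le 1}\dot X(t_1)\ot\cdots\ot\dot X(t_k)\,dt_1\cdots dt_k\in V^{\ot k}.
\end{equation}
Their algebraic study was initiated in \cite{AFS19}, and piecewise linear paths have been central to it ever since. The recovery of such a path from its third signature is treated in \cite{PSS19}, the linear span of their signatures in \cite{LP26}, and fast algorithms to compute them in \cite{SS26}.

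Galuppi and Santarsiero \cite{GS24} investigated the rank and the symmetries of signature tensors. For $v_1,\dots,v_m\in V$ and an integer $\alpha\ge0$, they introduced the tensor
\begin{equation}\label{eq:S}
S_{k,\alpha}(v_1,\dots,v_m)=\sum_{a_1+\dots+a_m=k}\frac{v_1^{\ot a_1}\ot\cdots\ot v_m^{\ot a_m}}{(a_1+\alpha)!\,a_2!\cdots a_m!},
\end{equation}
where the $a_i$ are nonnegative integers. By Chen's concatenation formula \cite{Che57}, the case $\alpha=0$ is the $k$-th signature of the piecewise linear path with steps $v_1,\dots,v_m$. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 3.15]{GS24}}]\label{thm:GS}
For all $k\ge3$, $m\ge4$, $\alpha\ge0$ and $v_1,\dots,v_m\in V$, the rank of $S_{k,\alpha}(v_1,\dots,v_m)$ does not exceed
\[
B(k,m)=\sum_{j=0}^{k-4}\binom{m+j-4}{j}\ru{\frac{(k-j+1)^2}{4}}+2\binom{m+k-6}{k-2}+4\binom{m+k-7}{k-3}.
\]
\end{theorem}

The only proof we know of is the original one. It rests on three special decompositions: one for $m=3$ and odd $k$, one for $m=3$ and even $k$, and one for $k=3$ \cite[Propositions 3.8 and 3.12]{GS24}. Each is made of several sums, and each is verified by matching coefficients and counting monomials. An induction, together with an identity for nested sums, then gives the general case.

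In Section \ref{sec:pl} we do without all three decompositions. We sort the terms of \eqref{eq:S} by their first factor when $k$ is even, and by their second factor when $k$ is odd. This gives an induction whose only base cases are a vector and a power of a vector. The resulting bound $N(k,m)$ is at most $B(k,m)$ by Pascal's rule, and it is strictly smaller when $k\ge5$ and $m\ge4$. The whole proof consists of Lemma \ref{lem:sort} and Theorem \ref{thm:main}, and it uses no outside result.

Both ways of sorting have precedents. The first is the recursion of \cite[Remark 3.13]{GS24}, written out in full, and the idea of carrying $\alpha$ through an induction comes from there. For $\alpha=0$, the second is the case $a=2$ of the prefix--suffix factorisation of Shmelev and Salvi \cite[Theorem 1]{SS26}. They use that factorisation to compute signatures by matrix multiplication, and they also consider iterating it. What we add is the choice between the two sortings according to the parity of $k$, and the bound on the tensor rank that it yields.

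The remaining sections are not needed for Theorem \ref{thm:GS}. In Section \ref{sec:lower} we show that, for fixed $k$ and independent steps, both $N(k,m)$ and the true rank have order $m^{\rd{k/2}}$. We also compute the exact rank for $k=3$. In Section \ref{sec:sym} we reprove the two symmetry results \cite[Theorem 5.3 and Corollary 5.9]{GS24}. The original proofs use the Thrall decomposition of \cite{AGRSS}, and the second one also needs results of Klyachko \cite{Kly74} and Schocker \cite{Sch03} and a computer check. Ours use only the shuffle identity. We do not revisit the parts of \cite{GS24} on pure volume paths and conciseness.

\subsection*{Significance for applications}
Our proof is a recursive procedure that writes down a decomposition, in which every factor is a rational combination of the steps. When $d$ is large, the length of the decomposition governs the cost of storing it. For a path with $50$ steps and $k=6$, that length drops from $B(6,50)=542628$ to $N(6,50)=80900$.

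\section{Rank and shuffle identity}\label{sec:prelim}

In this section we fix our terminology. All the arguments in the paper apply to both $\R$ and $\C$.

\begin{definition}
The tensors $u_1\ot\cdots\ot u_k$ with $u_1,\dots,u_k\in V$ are called \emph{elementary}. The \emph{rank} $\rk(T)$ of $T\in V^{\ot k}$ is the least number of elementary tensors whose sum is $T$.
\end{definition}

Thus rank is subadditive, and $\rk(u\ot T)\le\rk(T)$ for $u\in V$. Section \ref{sec:pl} needs nothing more.

For Section \ref{sec:sym} we need coordinates. Fix a basis of $V$ and consider a sequence $\sigma=(\sigma^{(k)})_{k\ge0}$ with $\sigma^{(k)}\in V^{\ot k}$. If $w$ is a word of length $k$ in the letters $1,\dots,d$, then $\sigma_w$ denotes the corresponding entry of $\sigma^{(k)}$. We extend this notation linearly to formal sums of words. The \emph{shuffle} $u\shuffle w$ is the sum, with multiplicity, of all interleavings of $u$ and $w$ that preserve the order within each word.

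\begin{definition}
We write $\G(V)$ for the set of sequences $\sigma$ with $\sigma^{(0)}=1$ that satisfy the \emph{shuffle identity}
\begin{equation}\label{eq:shuffle}
\sigma_u\sigma_w=\sigma_{u\shuffle w}\quad\text{for all words $u$ and $w$.}
\end{equation}
\end{definition}

By Ree's theorem \cite{Ree58}, $\G(V)$ contains the signatures of paths and is exactly the set of exponentials of Lie series. So it is the class of signatures considered in \cite{GS24}. Both sides of \eqref{eq:shuffle} are multilinear in the letters, viewed as linear forms on $V$, so the identity holds in every basis. It is also preserved by reversing all words.

\section{Piecewise linear paths}\label{sec:pl}

In this section we prove Theorem \ref{thm:GS}. We read \eqref{eq:S} as a sum over the weakly increasing words of length $k$ in the letters $1,\dots,m$, where $a_i$ counts the occurrences of $i$. We abbreviate
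\[
S^{[i]}_{k,\alpha}=S_{k,\alpha}(v_i,\dots,v_m).
\]

\begin{lemma}\label{lem:sort}
Let $k\ge2$ and set $p_i=\frac{v_1}{(\alpha+1)!}+\frac{v_2+\dots+v_{i-1}}{\alpha!}$ for $2\le i\le m$. Then
\begin{align}
S^{[1]}_{k,\alpha}&=v_1\ot S^{[1]}_{k-1,\alpha+1}+\sum_{i=2}^m\frac{v_i}{\alpha!}\ot S^{[i]}_{k-1,1},\label{eq:first}\\
S^{[1]}_{k,\alpha}&=v_1\ot v_1\ot S^{[1]}_{k-2,\alpha+2}+\sum_{i=2}^m\left(p_i\ot v_i\ot S^{[i]}_{k-2,1}+\frac{v_i}{\alpha!}\ot v_i\ot S^{[i]}_{k-2,2}\right).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Consider the words that begin with a given prefix, whose last letter is $i$. The rest of such a word is an arbitrary weakly increasing word in $i,\dots,m$. In the denominator of \eqref{eq:S}, the factorials of the letters smaller than $i$ depend only on the prefix, and the factorial of the letter $i$ is shifted by the number of occurrences of $i$ in the prefix. So the prefixes $1$ and $i\ge2$ give the terms of \eqref{eq:first}. For $i\ge2$, the prefixes $1i,\dots,(i-1)i$ together give the term of \eqref{eq:second} containing $p_i$, and the prefixes $11$ and $ii$ give the other terms.
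\end{proof}

The next numbers count the summands produced by using \eqref{eq:first} for even $k$ and \eqref{eq:second} for odd $k$.

\begin{definition}\label{def:N}
Set $N(1,m)=N(k,1)=1$ and, for $k,m\ge2$,
\[
N(k,m)=\begin{cases}
N(k-1,m)+N(k,m-1)&\text{if $k$ is even,}\\
N(k-1,m)+N(k-1,m-1)-1&\text{if $k$ is odd.}
\end{cases}
\]
\end{definition}

Iterating the first line gives
\begin{equation}\label{eq:sum}
N(k,m)=\sum_{n=1}^mN(k-1,n)\quad\text{for even $k$.}
\end{equation}
We extend the formula for $B(k,m)$ to $m=3$ with the usual convention $\binom{-1}{0}=1$.

\begin{theorem}\label{thm:main}
Let $k,m\ge1$, $\alpha\ge0$ and $v_1,\dots,v_m\in V$.
\begin{enumerate}
\item[(a)] The rank of $S_{k,\alpha}(v_1,\dots,v_m)$ is at most $N(k,m)$.
\item[(b)] If $k,m\ge3$, then $N(k,m)\le B(k,m)$.
\end{enumerate}
In particular, Theorem \ref{thm:GS} holds.
\end{theorem}

\begin{proof}
(a) We use induction on $k$, for all $m$, $\alpha$ and $v_1,\dots,v_m$ at once. If $k=1$ or $m=1$, the tensor is elementary, so let $k,m\ge2$. For even $k$, the claim follows from \eqref{eq:first} and \eqref{eq:sum}. For odd $k$ we use \eqref{eq:second}. Its summand with $i=m$ lies in $V\ot v_m^{\ot(k-1)}$, so it is elementary. Hence the rank is at most
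\[
N(k-2,m)+2\sum_{n=2}^{m-1}N(k-2,n)+1,
\]
which by \eqref{eq:sum} equals $N(k-1,m)+N(k-1,m-1)-1=N(k,m)$.

(b) The numbers $N(k,m)$ are positive integers, hence nondecreasing in $k$. For $k,m\ge4$ we therefore have
\begin{equation}\label{eq:pascal}
N(k,m)\le N(k-1,m)+N(k,m-1),\qquad B(k,m)=B(k-1,m)+B(k,m-1),
\end{equation}
where the equality is Pascal's rule applied to each binomial coefficient in $B(k,m)$. So it suffices to see that $N=B$ when $k=3$ or $m=3$. Since $N(2,m)=m$, we have $N(3,m)=2m-2=B(3,m)$. Since $N(k,2)=\rd{k/2}+1$, the sequence $N(k,3)$ grows by $s+1$ at $k=2s$ and by $s$ at $k=2s+1$. Thus $N(2s-1,3)=s^2$ and $N(2s,3)=s^2+s+1$. For $k\ge3$ this says that $N(k,3)=\ru{(k+1)^2/4}=B(k,3)$.
\end{proof}

\begin{example}
Take $k=3$, $\alpha=0$ and $m\ge2$. With $p_i=v_1+\dots+v_{i-1}$ and $q_i=v_{i+1}+\dots+v_m$, formula \eqref{eq:second} writes the third signature as a sum of $2m-2$ elementary tensors:
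\[
\sum_{i=1}^{m-1}v_i\ot v_i\ot\left(\frac{v_i}{6}+\frac{q_i}{2}\right)+\sum_{i=2}^{m-1}p_i\ot v_i\ot\left(\frac{v_i}{2}+q_i\right)+\left(\frac{p_m}{2}+\frac{v_m}{6}\right)\ot v_m\ot v_m.
\]
\end{example}

\begin{remark}
Here are the first values of $N(k,m)$, with $B(k,m)$ in parentheses.
\[
\begin{array}{c|cccc}
 & m=3 & m=4 & m=5 & m=6\\ \hline
k=3 & 4\ (4) & 6\ (6) & 8\ (8) & 10\ (10)\\
k=4 & 7\ (7) & 13\ (13) & 21\ (21) & 31\ (31)\\
k=5 & 9\ (9) & 19\ (22) & 33\ (43) & 51\ (74)\\
k=6 & 13\ (13) & 32\ (35) & 65\ (78) & 116\ (152)
\end{array}
\]
By \eqref{eq:pascal}, the strict inequality at $(k,m)=(5,4)$ propagates to all $k\ge5$ and $m\ge4$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

In this section we ask how far $N(k,m)$ is from the true rank. We first separate the odd tensor factors from the even ones, as was done for two segments in \cite[Proposition 3.6]{GS24}.

\begin{proposition}\label{prop:order}
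Let $k\ge2$ and $s=\rd{k/2}$. If $v_1,\dots,v_m$ are linearly independent, then
\[
\binom{m+s-1}{s}\le\rk S_{k,\alpha}(v_1,\dots,v_m)\le N(k,m)\le2^{\rd{(k-1)/2}}\binom{m+s-1}{s}.
\]
\end{proposition}

\begin{proof}
The last inequality follows by induction on $k$, starting from $N(1,m)=1$. The step to an even $k$ sums the binomial coefficients by \eqref{eq:sum}, and the step to an odd $k$ at most doubles the bound.

For the first inequality, extend $v_1,\dots,v_m$ to a basis. The entry of the tensor at a word in $1,\dots,m$ is then nonzero exactly when the word is weakly increasing. Index the rows and columns of a matrix $M$ by the $\binom{m+s-1}{s}$ weakly increasing words of length $s$. In position $(i_1\cdots i_s,\,j_1\cdots j_s)$ put the entry of the tensor at the word $i_1j_1\cdots i_sj_s$, followed by the letter $m$ if $k$ is odd. This linear operation sends elementary tensors to matrices of rank at most one, so $\rk(M)$ is a lower bound. The diagonal entries of $M$ are nonzero, and an entry vanishes unless $i_t\le j_t$ for all $t$. Hence $M$ is triangular in the lexicographic order, and invertible.
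\end{proof}

For $m=2$ and for $k=2$ the lower bound equals $N(k,m)$, so we recover the exact ranks in \cite[Propositions 3.6 and 3.10]{GS24}. The remaining case shown to be sharp there is $k=m=3$, with rank $4$ \cite[Example 3.9]{GS24}. The next result includes it, and shows that $N(3,m)=B(3,m)$ is not attained for $m\ge4$.

We use Strassen's inequality \cite{Str83}: if the $m\times m$ matrices $L_0,L_1,L_2$ lie in the span of the slices of an order three tensor $T$ along one factor, and $L_0$ is invertible, then
\[
\rk(T)\ge m+\tfrac12\rk\,[L_0^{-1}L_1,\,L_0^{-1}L_2].
\]

\begin{proposition}\label{prop:three}
Let $m\ge2$. Then $\rk S_{3,0}(v_1,\dots,v_m)\le\ru{3m/2}-1$, with equality if $v_1,\dots,v_m$ are linearly independent.
\end{proposition}

\begin{proof}
Parametrize the path on $[0,m]$, with $X(0)=0$ and $\dot X=v_i$ on $(i-1,i)$. Put $Y(t)=X(m)-X(t)$ and $F(t)=X(t)\ot Y(t)$. Integrating \eqref{eq:signature} in $t_1$ and $t_3$ shows that, after swapping its first two factors, our tensor is $\sum_iv_i\ot M_i$ with $M_i=\int_{i-1}^iF(t)\,dt$. As $F$ is quadratic on $[i-1,i]$, Radau's quadrature rule gives
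\[
M_i=\tfrac14F(i-1)+\tfrac34F\left(i-\tfrac13\right)=\tfrac34F\left(i-\tfrac23\right)+\tfrac14F(i).
\]
For each $i$, choose the formula that uses the even endpoint. Since $F(0)=F(m)=0$, all the $M_i$ lie in the span of $m+\rd{(m-1)/2}=\ru{3m/2}-1$ elementary tensors. This proves the upper bound.

If the $v_i$ are independent, then $X(1),\dots,X(m)$ and $Y(0),\dots,Y(m-1)$ are two bases of their span. Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$, and let $J$ have ones in the positions $(i,i+1)$ and zeros elsewhere. In these bases, $6\sum_i\lambda_iM_i$ has matrix
\[
\Lambda+2J\Lambda+2\Lambda J+J\Lambda J=(I+2J)(\Lambda-3K\Lambda K)(I+2J),\qquad K=J(I+2J)^{-1}.
\]
After a further change of bases, it becomes $\Lambda-3K\Lambda K$. Call this matrix $L_r$ when $\lambda_i=i^r$. Then $L_0$ is unipotent, and $L_0^{-1}L_r$ is upper triangular, with entries $\lambda_i$, $0$ and $3(\lambda_{i+2}-\lambda_{i+1})$ in the positions $(i,i)$, $(i,i+1)$ and $(i,i+2)$. So $[L_0^{-1}L_1,L_0^{-1}L_2]$ vanishes in the positions $(i,j)$ with $j<i+2$, and its entry in position $(i,i+2)$ is $-6(2i+3)+3(4i+4)=-6$. Its rank is therefore $m-2$, and Strassen's inequality gives the lower bound.
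\end{proof}

\section{Symmetries of signature tensors}\label{sec:sym}

We now turn to the symmetry results of \cite{GS24}. Both proofs follow one plan. A power of an entry of level one or two is expanded at level $k$, where the symmetry forces it to vanish. Multiplying that entry by others then gives linear equations at level $k$. Shuffle powers are used in a similar way in \cite[Lemma 6.1]{GS24}, and the signed sums in the next proof are those behind de Bruijn's Pfaffian formula \cite{dB55}.

\begin{theorem}[{\cite[Theorem 5.3]{GS24}}]
Let $\sigma\in\G(V)$ and $k\ge3$. If $\sigma^{(k)}$ is skew-symmetric, then $\sigma^{(k)}=0$.
\end{theorem}

\begin{proof}
Let $t=1$ if $k$ is odd and $t=2$ if $k$ is even. Write an arbitrary word of length $k$ as $uw$, where $u$ has length $t$. Since $k/t\ge2$, every word in the shuffle of $k/t$ copies of $u$ has a repeated letter. Hence $\sigma_u^{k/t}=0$, and so
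\[
0=\sigma_u\sigma_w=\sigma_{u\shuffle w}=c\,\sigma_{uw},
\]
where $c$ is the sum of the signs of the interleavings. For odd $k$ we have $c=\sum_{i=1}^k(-1)^{i-1}=1$, and for even $k$ we have $c=\sum_{1\le i<j\le k}(-1)^{i+j-3}=k/2$. In both cases $\sigma_{uw}=0$.
\end{proof}

For partial symmetry we start from a relation that appears, for Lie elements, in the proof of \cite[Lemma 5.6]{GS24}. A suitable choice of basis makes it available for every signature.

\begin{theorem}[{\cite[Corollary 5.9]{GS24}}]
Let $\sigma\in\G(V)$ and $k\ge4$. If $\sigma^{(k)}$ is a nonzero element of $\Sym^{k-1}(V)\ot V$ or of $V\ot\Sym^{k-1}(V)$, then $\sigma^{(i)}=(\sigma^{(1)})^{\ot i}/i!$ for all $i\le k$. In particular, all these tensors are symmetric.
\end{theorem}

\begin{proof}
Reversing words if necessary, we assume that $\sigma^{(k)}$ is symmetric in the first $k-1$ indices. Choose a basis in which $\sigma_b=0$ for every letter $b\ne1$, and define the \emph{weight} of a word as the number of its letters different from $1$. For any word $u$ of length $k-2$ and any letters $b\ne1$ and $c$, the shuffle identity gives
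\begin{equation}\label{eq:swap}
0=\sigma_b\sigma_{uc}=(k-1)\sigma_{ubc}+\sigma_{ucb}.
\end{equation}
We claim that $\sigma_w=0$ for every word $w$ of length $k$ and positive weight.

Suppose that $w$ has weight at least two. By symmetry we may take $w=ubc$ with $b\ne1$. If $c\ne1$, then \eqref{eq:swap} also holds with $b$ and $c$ exchanged, so $\sigma_w=(k-1)^2\sigma_w$ and $\sigma_w=0$. If $c=1$, then $\sigma_{u1b}=0$ by the case just treated, and \eqref{eq:swap} again gives $\sigma_w=0$.

Suppose now that $w$ has a single letter $b\ne1$. Write $1^n$ for the word made of $n$ ones, so that $\sigma_{1^n}=\sigma_1^n/n!$ by \eqref{eq:shuffle}. Then $\sigma_w$ is either $P=\sigma_{1^{k-1}b}$ or $Q=\sigma_{1^{k-2}b1}$, and $P=-(k-1)Q$ by \eqref{eq:swap}. The product $\sigma_{1b}^2\sigma_1^{k-4}$ expands into words of length $k$ and weight two, so it is zero. Thus $\sigma_{1b}=0$ or $\sigma_1=0$, and in either case
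\[
0=\sigma_{1b}\,\sigma_{1^{k-2}}=\sum_{j=1}^{k-1}j\,\sigma_{1^jb1^{k-1-j}}=\binom{k-1}{2}Q+(k-1)P=-\binom k2Q.
\]
Hence $P=Q=0$, which proves the claim.

Since $\sigma^{(k)}\ne0$, the remaining entry $\sigma_{1^k}=\sigma_1^k/k!$ is nonzero. If $w$ has length $i\le k$ and positive weight, then $\sigma_w\sigma_1^{k-i}=0$ by the claim, so $\sigma_w=0$. Therefore the only nonzero entry of $\sigma^{(i)}$ is $\sigma_{1^i}=\sigma_1^i/i!$.
\end{proof}

\end{document}
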